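\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\D{\nabla}
\def\vi{\varphi}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\hG{\widehat G}
\def\qed{\hfill{\em q.e.d.}\par\medskip}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Energy levels and lack of compactness for a nonlinear elliptic problem in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sets can be the set of energy levels of the positive solutions of $-\Delta u+u=u^{p-1}$, $u\in H^1_0(\Omega)$. In every domain this set is at most countable. Conversely, given any sequence of levels above the ground level of $\R^N$, there is a smooth domain with exactly one positive solution for each term of the sequence and no others. We also show that the levels of the weakly null nonnegative Palais-Smale sequences form a closed semigroup, and that every closed semigroup starting at the ground level occurs.
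\end{abstract}

{\small\noindent{\bf A.M.S. subject classification:} 35J20; 35J61; 58E05.}

\section{Introduction, examples and statement of the results}

Let $\Omega\subseteq\R^N$, $N\ge3$, be a domain (a connected open set) and let $2<p<2^*=2N/(N-2)$. We study the problem
\[
(P)\hspace{1cm}\left\{\begin{array}{ll}
-\Delta u+u=u^{p-1}&\mbox{ in }\Omega,\\
u>0&\mbox{ in }\Omega,\\
u\in H^1_0(\Omega).
\end{array}\right.
\]
Up to a factor, its solutions are the positive critical points of $\cE(u)=\int(|\D u|^2+u^2)$ on the unit sphere of $L^p(\Omega)$. They are also the nonzero critical points of $I(u)=\frac12\cE(u)-\frac1p\int(u^+)^p$.

In $\R^N$ there is a radial solution $\omega$, which is the only solution up to translations \cite{GNN,K} and corresponds to the minimum $m$ of $\cE$. We use it as the unit of energy, and call
\[
\cL(u)=\int|u|^p\Big/\int\omega^p
\]
the {\em level} of $u$. If $u$ is a solution, then $I(u)=\cL(u)I(\omega)$, and the corresponding critical value of $\cE$ is $m\cL(u)^{1-2/p}$. We are interested in the sets
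\begin{align*}
\Sigma(\Omega)&=\{\cL(u)\ :\ u\mbox{ solves }(P)\},\\
\Sigma_\infty(\Omega)&=\{c>0\ :\ \exists\,u_n\ge0,\ u_n\rightharpoonup0\mbox{ in }H^1_0(\Omega),\ I'(u_n)\to0,\ \cL(u_n)\to c\}.
\end{align*}
The second one records the amounts of energy that a nonnegative Palais-Smale sequence can carry to infinity.

In an exterior domain $\Sigma_\infty=\{1,2,3,\ldots\}$, and this quantization underlies the existence theorems of Benci and Cerami \cite{BC} and of Bahri and Lions \cite{BL}. For unbounded boundaries, local compactness and existence have been obtained under conditions on the shape at infinity (see \cite{M1,CMP}). On the other hand, $\Sigma=\emptyset$ in the domains of Esteban and Lions \cite{EL}, which widen in a fixed direction. Molle \cite{M2} studied a domain made of infinitely many strips, in which $\Sigma_\infty=[1,+\infty)$, and proved that $\Sigma$ nevertheless accumulates at $1$. He compared $\cE$ with a function of one variable whose critical values include all the positive rationals, and recalled the limitation given by Sard's theorem in finite dimension. On metric graphs, De Coster, Dovetta, Galant and Serra \cite{DDGS} showed that the least level of the solutions may fail to be attained, and asked what happens in open subsets of $\R^N$.

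These works lead to a general question: {\em which sets can $\Sigma(\Omega)$ and $\Sigma_\infty(\Omega)$ be?} Our first result gives restrictions that hold with no assumption on $\Omega$.

\begin{teo}\label{T1}
For every domain $\Omega$:
\begin{itemize}
\item[$a)$] $\cL$ is locally constant on the set of solutions of $(P)$, in the topology of $H^1_0(\Omega)$, and $\Sigma(\Omega)$ is an at most countable subset of $[1,+\infty)$;
\item[$b)$] $\Sigma_\infty(\Omega)$ is a closed subset of $[1,+\infty)$, and $\Sigma_\infty+\Sigma_\infty\subseteq\Sigma_\infty$;
\item[$c)$] the finite accumulation points of $\Sigma$ belong to $\Sigma_\infty\cup(\Sigma_\infty+\Sigma)$.
\end{itemize}
\end{teo}

The main result is a converse, in which the complete list of the solutions is prescribed. By a cluster point of a family $(a_j)$ we mean a finite limit along a sequence of distinct indices.

\begin{teo}\label{T2}
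Let $S\subseteq[1,+\infty)$ be a closed set such that $1\in S$ and $S+S\subseteq S$. Let $(a_j)_{j\in J}$ be an empty, finite or countable family in $(1,+\infty)$, repetitions being allowed, whose cluster points belong to $S$. Then there exists a smooth domain $\Omega$, containing a half-space, such that:
\begin{itemize}
\item[$a)$] $(P)$ has distinct solutions $u_j$, $j\in J$, with $\cL(u_j)=a_j$, and it has no other solution;
\item[$b)$] $\Sigma_\infty(\Omega)=S$.
\end{itemize}
\end{teo}

\begin{cor}\label{C}
\begin{itemize}
\item[$a)$] A set $A\subset(1,+\infty)$ equals $\Sigma(\Omega)$ for some domain if and only if it is at most countable. The domain can be chosen with $\Sigma_\infty(\Omega)=[1,+\infty)$.
\item[$b)$] A set $S$ containing $1$ equals $\Sigma_\infty(\Omega)$ for some domain if and only if it is a closed additive semigroup in $[1,+\infty)$.
\item[$c)$] Let $A\subset(1,2)$ and $1\in B\subseteq[1,2)$. There is a domain with $\Sigma\cap[1,2)=A$ and $\Sigma_\infty\cap[1,2)=B$ if and only if $A$ is at most countable, $B$ is closed in $[1,2)$, and $B$ contains the accumulation points of $A$ in $[1,2)$.
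\end{itemize}
\end{cor}

This follows from the two theorems, taking $S=[1,+\infty)$ in $(a)$, $J=\emptyset$ in $(b)$, and $S=B\cup[2,+\infty)$ in $(c)$. The normalization $1\in\Sigma_\infty\setminus\Sigma$ is that of \cite{BC,BL,M2}: it holds whenever $\Omega$ contains arbitrarily large balls and its complement has positive measure.

For example, there is a smooth domain where the values of $\cE$ at its positive critical points are exactly the numbers in $\Q\cap(m,+\infty)$, each taken once. Thus the one-variable model in \cite{M2} is realized by $\cE$ itself. Also, for every $n\ge0$ there is a smooth domain where compactness fails at every level and $(P)$ has exactly $n$ solutions, with prescribed energies.

Our results concern positive solutions only. Moreover, we do not classify the {\em pairs} $(\Sigma,\Sigma_\infty)$ above the level $2$, since Theorem \ref{T2} does not produce accumulation points of $\Sigma$ outside $\Sigma_\infty$.

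\medskip

Let us describe the proofs and their sources. Countability of critical values is classical for analytic Fredholm functionals \cite{FNSS}, but $I$ is in general not even of class $C^3$. Dancer \cite{D1,D2} recovered analyticity near positive solutions, in regular domains and strips, by using weighted spaces. We follow this idea. What makes it work in every domain is a comparison estimate whose constants do not depend on the domain (Lemma \ref{Lc}).

For Theorem \ref{T2} we attach tubes to a half-space. Combs were used by Hempel, Seco and Simon \cite{HSS} to prescribe the essential spectrum of the Neumann Laplacian. In each tube, small holes simulate a potential, as in Cioranescu and Murat \cite{CM}, and the potential traps a solution at the desired level. The main difficulty is to exclude all other solutions, with any number of bumps and no bound on the energy. In particular, distant solutions must not be able to glue together. We therefore let the potential decrease towards the half-space, except for an inflection that holds one degenerate solution. The Esteban-Lions identity forces every solution to have a bump at one of the inflections (Lemma \ref{L3}). A positivity property of the adjoint equation then shows that any additional mass, wherever it lies, destroys the equilibrium of this bump (Lemma \ref{L5}).

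\medskip

Section 2 collects some tools and contains the proof of Theorem \ref{T1}. In Section 3 we analyse a single tube, and Section 4 contains the proof of Theorem \ref{T2}.

\section{Preliminary results and useful tools}

We use the following notation.
{\small
\begin{itemize}
\item $q=p-1$, $p'=p/q$ and $\kappa=\frac p{p-2}-\frac N2>0$. The function $\omega_\lambda(x)=\lambda^{1/(p-2)}\omega(\sqrt\lambda\,x)$ solves $-\Delta u+\lambda u=u^q$ and has level $\lambda^\kappa$.
\item Functions are extended by zero. The norms of $L^r(\R^N)$ and $H^1(\R^N)$ are $|\cdot|_r$ and $\|\cdot\|$.
\item $G_D=(-\Delta+1)^{-1}$, with Dirichlet conditions on $D$. It maps $H^{-1}(\R^N)$, hence $L^{p'}$, into $H^1_0(D)\subset L^p$, with norm bounded independently of $D$.
\item $x=(x_1,x')\in\R\times\R^{N-1}$, $\cC_\rho=\{|x'|<\rho\}$, and $\nu$ is the outer normal.
\end{itemize}}

Recall that the zero extension of a nonnegative subsolution with Dirichlet conditions is a subsolution. Consequently, a nonnegative $u\in H^1_0(D)$ with $-\Delta u+u\le2u^q$ is bounded in terms of $\|u\|$, $N$, $p$ only. Also, if $v\ge0$ and $-\Delta v\le k$ in $B(x,r)$, then
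\begin{equation}\label{mv}
v(x)\le Cr^{-N/p}|v|_{L^p(B(x,r))}+Ckr^2 .
\end{equation}

We use the identity of \cite{EL} in local form. Let $-\Delta v+Vv=cv^q$, with $V$ Lipschitz and $c$ constant, and for $e\in\R^N$ set
\[
P_e=(\partial_ev)\D v-\left(\tfrac12|\D v|^2+\tfrac12Vv^2-\tfrac cpv^p\right)e .
\]
Then
\begin{equation}\label{Po}
{\rm div}\,P_e=-\tfrac12(\partial_eV)v^2,\qquad P_e\cdot\nu=\tfrac12|\D v|^2\,\nu\cdot e,
\end{equation}
where the second equality holds on smooth boundary portions on which $v=0$.

Finally, the equation $-\Delta v=v^q$ has no bounded positive solution in $\R^N$ \cite{GS1}. It has none with zero boundary values in a half-space \cite{GS2} or in the exterior of a ball \cite{RZ,DQ}. We refer to these facts as the Liouville theorems.

\begin{lemma}\label{Lc}
Let $D$ be a domain, $G=G_D$, $0\le f\in L^2\cap L^\infty$, and assume that $w=Gf$ satisfies $0<w\le\Lambda$ in $D$. For every $\eta>0$ there is $C=C(\eta,\Lambda,N,p)$ such that
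\[
|g|\le kw^q\quad\Longrightarrow\quad|Gg|\le(\eta k+C|Gg|_p)\,w .
\]
Moreover, $z\mapsto w^{-1}G(w^qz)$ is a compact operator on $L^\infty(D)$.
\end{lemma}

\proof Write $q=1+2\alpha$. The function $w^{1+\alpha}$ belongs to $H^1_0(D)$ and, by convexity,
\[
(-\Delta+1)w^{1+\alpha}\le(1+\alpha)\Lambda^\alpha f-\alpha w^{1+\alpha}.
\]
We apply $G$ and use $w^{1+\alpha}\ge0$ to get
\begin{equation}\label{e1}
G(w^{1+\alpha})\le\tfrac{1+\alpha}\alpha\Lambda^\alpha w .
\end{equation}
For $\gamma>0$ consider
\[
y=\pm Gg-k\gamma^\alpha G(w^{1+\alpha})-\gamma^{-1}|Gg|_\infty w .
\]
We have $y\le0$ where $w\ge\gamma$, and $(-\Delta+1)y\le0$ where $w<\gamma$. Testing with $y^+$ gives $y\le0$. By (\ref{mv}), $|Gg|_\infty\le Cr^{-N/p}|Gg|_p+Ck\Lambda^qr^2$ for every $r>0$. The estimate follows from (\ref{e1}), choosing first $\gamma$ and then $r$ small.

Let now $(z_n)$ be bounded in $L^\infty$. The functions $G(w^qz_n)$ are bounded in $H^1$ and, by (\ref{e1}), dominated by $Cw$. So a subsequence converges in $L^p$. The estimate, applied to differences, shows that the quotients by $w$ form a Cauchy sequence in $L^\infty$.
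\qed

\noindent\underline{\sf Proof of Theorem \ref{T1}}\hspace{2mm}
Write $G=G_\Omega$. All the levels in question are at least $1$, because $m|u|_p^2\le\|u\|^2$ and $m=|\omega|_p^{p-2}$.

$(a)$ Let $u_n\to u$ in $H^1_0(\Omega)$ be solutions; they are uniformly bounded. Put $w=u+u_n$ and $k_n=\sup|u-u_n|/w\le1$. Since $|u^q-u_n^q|\le qk_nw^q$, Lemma \ref{Lc} gives $k_n\le\frac12k_n+C|u-u_n|_p$. Hence $u_n=ue^{z_n}$ with $|z_n|_\infty\to0$.

The map
\[
\Psi(z)=e^z-u^{-1}G(u^qe^{qz})
\]
is analytic on $L^\infty(\Omega)$ and vanishes at $z_n$. By Lemma \ref{Lc}, $\Psi'(0)$ is a compact perturbation of the identity. The Lyapunov-Schmidt reduction therefore identifies $\Psi^{-1}(0)$, near $0$, with a finite dimensional real analytic set. The analytic map $z\mapsto G(u^qe^{qz})\in H^1_0(\Omega)$ sends this set to critical points of $I$.

Suppose that $I(u_n)\ne I(u)$ for infinitely many $n$. By the curve selection lemma for semianalytic sets (see \cite{Lo}), there is then an analytic arc of critical points, starting at $u$, on which $I$ is not constant. This is impossible. So $\cL$ is locally constant on the solutions, and $\Sigma$ is at most countable because $H^1_0(\Omega)$ is separable.

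$(b)$ Closedness follows by a diagonal argument. If $0\le u\in L^p$ and $0\le v_n\rightharpoonup0$ in $H^1$, then $|\min\{u,v_n\}|_p\to0$, and therefore
\begin{equation}\label{add}
|(u+v_n)^q-u^q-v_n^q|_{p'}\to0,\qquad\cL(u+v_n)-\cL(u)-\cL(v_n)\to0 .
\end{equation}
Thus, if $(u_n)$ and $(v_n)$ realize $c,c'\in\Sigma_\infty$, then $(u_n+v_{k(n)})$ realizes $c+c'$ when $k(n)$ grows fast enough.

$(c)$ Let $u_n$ be solutions whose levels are distinct and tend to $c$. Up to a subsequence $u_n\rightharpoonup u$, where $u$ is zero or a solution, and by $(a)$ the convergence is not strong. Set $v_n=(u_n-u)^+$. Since $(u_n-u)^-\le u$, we have $|u_n-u-v_n|_p\to0$. Then (\ref{add}) gives $\|u_n-u-G(v_n^q)\|\to0$. So $G(v_n^q)$ is a nonnegative, weakly null Palais-Smale sequence at the level $c-\cL(u)>0$.
\qed

The limit problem of our construction is set in a wide cylinder. Its properties follow by a standard perturbation argument, which we include.

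\begin{prop}\label{Cyl}
There is $\rho_0\ge2$ such that, for $\rho\ge\rho_0$ and $\lambda\ge1$, the positive solutions in $H^1_0(\cC_\rho)$ of $-\Delta U+\lambda U=U^q$ are the translates $U_{\lambda,s}=U_\lambda(\cdot-se_1)$ of a single function $U_\lambda$, which is even in $x_1$. Moreover:
\begin{itemize}
\item[$a)$] $\partial_1U_\lambda<0$ for $x_1>0$, and $\partial_1U_\lambda$ spans the kernel of the linearized operator;
\item[$b)$] $U_\lambda$ depends continuously on $\lambda$, and decays exponentially with its first and second derivatives, locally uniformly in $\lambda$;
\item[$c)$] $\cL(U_\lambda)$ is strictly increasing in $\lambda$, and $\lambda^{-\kappa}\cL(U_\lambda)\to1$ uniformly as $\rho\to+\infty$.
\end{itemize}
\end{prop}

\proof By scaling we may take $\lambda=1$. A minimizing solution exists by \cite{E}. By the moving plane method \cite{BN}, every solution $U$ is, after a translation, a strictly decreasing function of $|x_1|$ and of $|x'|$. We have $U(0)\ge1$, and a blow-up at the origin gives $U(0)\le C$, independently of $\rho$.

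Let $e=\pm e_1$ or $e\perp e_1$. In $\cC_\rho\cap\{x\cdot e>0\}$ the linearized equation has the positive solution $-\partial_eU$, so its quadratic form is nonnegative there. We evaluate the form at $U\vi$, with $\vi$ supported in $\{x\cdot e\ge0\}$, and find $(q-1)\int U^p\vi^2\le\int U^2|\D\vi|^2$. The equation then gives
\[
\int U^2\vi^2\le\frac q{q-1}\int U^2|\D\vi|^2 .
\]
For every $y$ we may take $\vi=(e^{-\gamma|x-y|}-e^{-\gamma|y|/2})^+$. With $\gamma$ small, this proves that $U$ decays exponentially, uniformly in $\rho$. Hence $U\to\omega$ in $L^p\cap L^\infty$ as $\rho\to+\infty$.

Suppose that, along a sequence $\rho\to+\infty$, there are two symmetric solutions, or there is a nonzero kernel element that is even in all variables. Normalize the difference, or the kernel element, in $H^1$. It solves $-\Delta\phi+\phi=W\phi$ with $W\to q\omega^{q-1}$ uniformly. So it has a nonzero even weak limit in the kernel of the linearization at $\omega$. But that kernel is spanned by the functions $\partial_i\omega$ (see \cite{K}), a contradiction.

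A kernel element that is odd in $x_i$ is a multiple of $\partial_iU$, because $-\partial_iU$ is a positive solution in $\cC_\rho\cap\{x_i>0\}$. By Hopf's lemma, $\partial_iU$ vanishes on $\partial\cC_\rho$ only for $i=1$. This proves uniqueness and $(a)$. Part $(b)$ follows from the uniform estimates and uniqueness. Finally, $\cL(U_\lambda)$ increases strictly because $U_\lambda$ is the minimizing solution.
\qed

\section{Behaviour of the solutions in a perforated tube}

In this section $\rho\ge\rho_0$ and $\lambda_0>1$ are fixed, and we write $\cC=\cC_\rho$, $U=U_{\lambda_0}$. There are three further parameters $\delta$, $\ell$, $h$. We set $\e=\ell^{-4}$ and
\[
\Pi=\{(\lambda,\tau)\ :\ |\lambda-\lambda_0|\le\delta,\ |\tau|\le\delta^2\}.
\]

Let $T$ be the convex set obtained from $\cC\cap\{x_1>-\ell\}$ by rounding the edge, within distance $1$, with a fixed smooth profile. Then $\nu_1\le0$ on $\partial T$. Put $T^t=T\cap\{x_1<t\}$. We say that a domain $D$ is {\em admissible} if
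\[
D\cap\{x_1<\ell+4,\ |x'|<\rho+1\}=T^{\ell+4}.
\]
The rest of $D$ is arbitrary. For $(\lambda,\tau)\in\Pi$ we define
\[
\sigma=\tau+\frac{\int x_1^2U_\lambda^2}{\int U_\lambda^2},\qquad
V=\min\left\{\lambda-\e\Big(\frac{x_1^3}3-\sigma x_1\Big),\ 1+(\ell-x_1)^+\right\}\quad\mbox{in }T^{\ell+4},
\]
and $V=1$ in the rest of $D$.

All the statements of this section hold for $\delta$ small, $\ell\ge\ell(\delta)$ and $h\le h(\delta,\ell)$. The symbol $o(1)$ denotes a quantity that is made arbitrarily small by choices in this order. {\em Thresholds and estimates are uniform with respect to $D$ and $(\lambda,\tau)$.} Constants do not depend on $\delta,\ell,h$, unless this is indicated.

In $T^{\ell+4}$ the potential is a $1$-Lipschitz function of $x_1$. It equals $1$ outside $T^\ell$, and
\begin{equation}\label{V}
1<V\le\lambda_0+1,\qquad\partial_1V\le-\e(x_1^2-\sigma)\qquad\mbox{a.e. in }T^\ell .
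\end{equation}

Consider the closed cubes $Q_i\subset T^\ell$ of the grid $h\mathbb Z^N$, and call $\xi_i$ their centres. Let $K$ be the union of the closed balls with centres $\xi_i$ and radii $r_i$, where
\[
(N-2)|S^{N-1}|\,r_i^{N-2}=h^N(V(\xi_i)-1).
\]
The radii are positive, $r_i=o(h)$, and they depend continuously on $(\lambda,\tau)$. We write $G=G_{D\setminus K}$, and we denote by $\hG$ the Dirichlet resolvent $(-\Delta+V)^{-1}$ of $D$.

The first lemma is a form of the homogenization theorem of \cite{CM}; convergence in operator norm is treated in \cite{KP}. We give a proof because we need uniformity in $D$.

\begin{lemma}\label{L1}
For fixed $\delta$ and $\ell$, $\|G-\hG\|_{L^{p'}\to L^p}\to0$ as $h\to0$.
\end{lemma}

\proof Let $B_i=B(\xi_i,h/2)$. Let $w$ be the continuous function that is $0$ on $K$, harmonic in each $B_i\setminus K$, and $1$ elsewhere. We claim that, if $u$ vanishes on $K$, then as $h\to0$
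\begin{equation}\label{hom}
\left|\int_{T^\ell}\big(\D u\cdot\D(wv)+uwv-\D u\cdot\D v-Vuv\big)\right|\le o(1)\|u\|_{H^1(T^\ell)}\|v\|_{H^2(T^\ell)}.
\end{equation}
The integrand equals
\[
(w-1)(\D u\cdot\D v+uv)+\big[\D w\cdot\D(uv)-(V-1)uv\big]-u\,\D v\cdot\D w .
\]
The first term is estimated by $|1-w|_N\to0$ and Sobolev's inequality.

For the second term put $z=uv\in W^{1,1}(T^\ell)$, and let $z_i$ be the mean of $z$ on $\partial B_i$. Then
\[
\int_{B_i}\D w\cdot\D z=(1+o(1))(V(\xi_i)-1)h^Nz_i,\qquad\Big|h^Nz_i-\int_{Q_i}z\Big|\le Ch\int_{Q_i}|\D z| .
\]
Since $V$ is Lipschitz and the measure of $T^\ell\setminus\bigcup Q_i$ tends to $0$, this term contributes $o(1)\|z\|_{W^{1,1}(T^\ell)}$.

For the third term, note that $\int_{B_i}|\D w|\le Ch^{N+1}$ and that $|\D w|\le Ch|x-\xi_i|^{-2}$ in $B_i$. We split $y\in H^1(B_i)$ into its mean and a remainder, and use the Hardy and Poincar\'e inequalities. This gives $\int_{B_i}|\D w|y^2\le Ch\|y\|^2_{H^1(B_i)}$. Taking $y=u$ and $y=|\D v|$ completes the proof of (\ref{hom}).

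Now take $u=Gf$ and $v=\hG g$, with $f,g\in L^2$. Local regularity gives $\|v\|_{H^2(T^\ell)}\le C_\ell|g|_2$. By (\ref{hom}), $|\int fwv-\int gu|\le o(1)|f|_2|g|_2$, and so $\|G-\hG\|_{L^2\to L^2}\to0$. We conclude by interpolation with the uniform bound from $L^{(2^*)'}$ to $L^{2^*}$.
\qed

\begin{lemma}\label{L2}
There is a constant $\Lambda$ such that every solution of $(P)$ in $D\setminus K$ satisfies $u\le\Lambda$ in $T^{\ell+3}$.
\end{lemma}

\proof Suppose that the bound fails along a sequence $u_n$, with varying parameters. Let $x_n$ maximize $\min\{1,\ell+\frac72-x_1\}\,u_n^{(p-2)/2}$ in $T^{\ell+7/2}$, and put $d_n=u_n(x_n)^{-(p-2)/2}\to0$. The functions $v_n(y)=u_n(x_n+d_ny)/u_n(x_n)$ are uniformly bounded on balls whose radii diverge, and they are bounded in $H^1_{\rm loc}$. By (\ref{mv}), a subsequence has a nonzero weak limit $v$.

If $h/d_n$ stays bounded, the rescaled holes that meet a fixed ball have total capacity $O(d_n^2)$, so they disappear in the limit. If $h/d_n\to+\infty$, a fixed ball eventually meets at most one of the rescaled holes, or only the rescaled $\partial T$. Such a hole shrinks to a point, or tends to a ball or to a half-space.

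In every case $v$ solves $-\Delta v=v^q$, with zero boundary values, in $\R^N$, in a half-space or outside a ball. This contradicts the Liouville theorems.
\qed

For a solution $u$ of $(P)$ in $D\setminus K$ we define the flux
\[
\cH(u)=\int_{T\cap\{x_1=\ell+1\}}P_{e_1}\cdot e_1\,dx',
\]
where $P_{e_1}$ is the field in (\ref{Po}) for the equation $-\Delta u+u=u^q$.

\begin{lemma}\label{L3}
Let $u$ solve $(P)$ in $D\setminus K$, with $\cH(u)\le0$. Then there is $s$ such that
\[
s^2\le\tau+\tfrac12\delta^2,\qquad|u-U_{\lambda,s}|_{L^p(T^{\ell+2})}\le\delta^2 .
\]
In particular, no such solution exists if $\tau=-\delta^2$.
\end{lemma}

\proof Fix $\delta$. If the statement is false, then for arbitrarily large $\ell$ there are counterexamples $u_h$ along a sequence $h\to0$. We let first $h\to0$ and then $\ell\to+\infty$, passing to subsequences along which $(\lambda,\tau)$ converges.

Let $\ell$ be fixed, and set $n_h=|u_h|_{L^2(T^{\ell+2})}$, $v_h=u_h/n_h$. By Lemma \ref{L2}, $v_h$ solves a linear equation with bounded coefficient in $T^{\ell+3}\setminus K$. There are no holes for $x_1>\ell$, so the Harnack inequality up to the lateral boundary \cite{BCN} applies there. Together with Caccioppoli's inequality, it shows that $v_h$ is bounded in $H^1(T^{\ell+t})$ for every $t<3$.

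Thus $n_h\to n\ge0$, and $v_h\to v$ weakly in these spaces, strongly in $L^p(T^{\ell+2})$, and in $C^1$ near the section $x_1=\ell+1$. By (\ref{hom}),
\[
-\Delta v+Vv=n^{q-1}v^q\ \mbox{ in }T^{\ell+3},\qquad|v|_{L^2(T^{\ell+2})}=1,\qquad v\ge0,\quad nv\le\Lambda,
\]
and $v=0$ on $\partial T$. The flux of $v$ through the section is $\lim n_h^{-2}\cH(u_h)\le0$. We integrate (\ref{Po}) over $T^{\ell+1}$. Since $\nu_1\le0$, we obtain $\int(\partial_1V)v^2\ge0$. By (\ref{V}),
\begin{equation}\label{mom}
\int_{T^\ell}x_1^2v^2\le\sigma\int_{T^\ell}v^2\le\sigma .
\end{equation}

Now let $\ell\to+\infty$. By the Harnack inequality and (\ref{mom}),
\[
|v|_{L^2(T^{\ell+2}\setminus T^\ell)}\le C|v|_{L^2(T^\ell\setminus T^{\ell-1})}\le C/\ell .
\]
This bound, (\ref{mom}) and local estimates imply that the restrictions of $v$ to $T^{\ell+2}$ converge in $L^2$ to some $v_\infty\in H^1_0(\cC)$ with $|v_\infty|_2=1$. Since $nv\le\Lambda$, the numbers $n$ are bounded, and their limit $n_\infty$ satisfies
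\[
-\Delta v_\infty+\lambda v_\infty=n_\infty^{q-1}v_\infty^q\quad\mbox{ in }\cC .
\]
Hence $n_\infty>0$ and, by Proposition \ref{Cyl}, $n_\infty v_\infty=U_{\lambda,s}$ for some $s$. Fatou's lemma in (\ref{mom}) gives
\[
0\ge\int(x_1^2-\sigma)U_{\lambda,s}^2=(s^2-\tau)|U_\lambda|_2^2 .
\]
So $s^2\le\tau$ for the limit parameters. Moreover $u_h$, being bounded by $\Lambda$, approaches $U_{\lambda,s}$ in $L^p(T^{\ell+2})$ in the iterated limit. This is a contradiction.
\qed

We next construct a curve of approximate solutions. Fix a nonzero function $0\le\psi\in C_0^\infty(\cC\cap\{x_1>0\})$. Put $Z_0=-\partial_1U$ and $W_0=qU^{q-1}$, and let $G_0$ be the Dirichlet resolvent $(-\Delta+\lambda_0)^{-1}$ of $\cC$. On $L^p(\R^N)\times\R$ consider the operators
\[
A[\Gamma,W,\zeta](\phi,t)=\Big(\phi-\Gamma(W\phi+t\zeta),\ \int\psi\phi\Big).
\]
Let $\zeta_0=\psi$ or $\zeta_0=\psi U^q$. Multiplication by $W_0$ is compact from $L^p$ to $H^{-1}(\R^N)$, so $A[G_0,W_0,\zeta_0]$ is a compact perturbation of the identity. It is injective by Proposition \ref{Cyl}$(a)$, because $\int\zeta_0Z_0>0$ and $\int\psi Z_0>0$. Hence it is invertible.

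Let $\chi(x_1)$ be a cut-off function equal to $1$ for $|x_1|\le\ell/3$ and to $0$ for $|x_1|\ge\ell/2$. For a fixed $g\in C_0^\infty(\cC)$ we have $(-\Delta+V)(\chi G_0g)=g+o(1)$ in $L^2$, and so $\hG g=G_0g+o(1)$ in $L^p$. By density and Lemma \ref{L1}, the same holds for every fixed $g\in L^{p'}(\cC)$ and for both $\Gamma=\hG$ and $\Gamma=G$. The compactness of $W_0$ then gives
\begin{equation}\label{A}
\|A[\Gamma,W,\zeta]-A[G_0,W_0,\zeta_0]\|\le o(1)+C|W-W_0|_{p/(p-2)}+C|\zeta-\zeta_0|_{p'} .
\end{equation}

For $|s|\le2\delta$ define
\[
F(u,t)=\Big(u-\Gamma\big((1+t\psi)(u^+)^q\big),\ \int\psi(u-U_{\lambda,s})\Big).
\]
We have $F(U,0)=o(1)$. By (\ref{A}) and the contraction principle, there is a fixed small ball $\cB$ about $(U,0)$, on which $|t\psi|\le\frac12$, such that $F$ has exactly one zero in $\cB$ and
\begin{equation}\label{Lip}
|u-\tilde u|_p+|t-\tilde t|\le C\|F(u,t)-F(\tilde u,\tilde t)\|\qquad\mbox{in }\cB .
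\end{equation}
For $\Gamma=G$ we call this zero $(u_s,\theta(s))$. Thus $u_s\in H^1_0(D\setminus K)$ is positive, $|u_s|_\infty\le C$, $|u_s-U|_p=o(1)$, and
\begin{equation}\label{us}
-\Delta u_s+u_s=(1+\theta(s)\psi)u_s^q,\qquad\int\psi u_s=\int\psi U_{\lambda,s}.
\end{equation}
We also set $Y=-\partial_1U_{\lambda,s}$ and $b(s)=2|U_\lambda|_2^{-2}\int\psi U_{\lambda,s}^qY$. The function $b$ is positive and smooth, and each of its derivatives is uniformly bounded.

\begin{lemma}\label{L4}
On $[-2\delta,2\delta]$ the function $b\theta$ is strictly concave and, with $\beta=\min\{1,q-1\}$,
\begin{equation}\label{exp}
|u_s-U_{\lambda,s}|_p=O(\e),\qquad b(s)\theta(s)=\e(\tau-s^2)+O(\e^{1+\beta}).
\end{equation}
\end{lemma}

\proof We take $h$ so small that $\|G-\hG\|_{L^{p'}\to L^p}\le\e^2$. By (\ref{Lip}), it is then enough to prove (\ref{exp}) for the zero $(\hat u,\hat\theta)$ corresponding to $\Gamma=\hG$.

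On the support of $\chi$ we have $V-\lambda=-\e(x_1^3/3-\sigma x_1)$. Hence $F(\chi U_{\lambda,s},0)=O(\e)$, and so $|\hat u-U_{\lambda,s}|_p+|\hat\theta|=O(\e)$. We test the equation of $\hat u$ with $\chi Y$ and use
\[
(-\Delta+\lambda)Y=qU_{\lambda,s}^{q-1}Y,\qquad\int U_{\lambda,s}^qY=0,
\]
\[
|\hat u^q-U_{\lambda,s}^q-qU_{\lambda,s}^{q-1}(\hat u-U_{\lambda,s})|_{p'}=O(\e^{1+\beta}).
\]
The errors due to $\chi$ are exponentially small in $\ell$. We obtain
\begin{align*}
\hat\theta\int\psi U_{\lambda,s}^qY&=-\e\int\Big(\frac{x_1^3}3-\sigma x_1\Big)U_{\lambda,s}Y+O(\e^{1+\beta})\\
&=\frac\e2|U_\lambda|_2^2(\tau-s^2)+O(\e^{1+\beta}),
\end{align*}
which proves (\ref{exp}).

We claim that $\theta$ is smooth and that $|\theta^{(k)}|\le C_k$ for every $k$. Fix $s_0$, and write $u=u_{s_0}$, $t_0=\theta(s_0)$, $f=(1+t_0\psi)u^q$. On $L^\infty(D\setminus K)\times\R$ consider
\[
\Psi(z,t)=\Big(e^z-u^{-1}G\big((1+t\psi)u^qe^{qz}\big),\ \int\psi ue^z\Big).
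\]
Since $G(u^q)\le2u$, each derivative of $\Psi$ is uniformly bounded on bounded sets. By Lemma \ref{Lc}, $\Psi'(0,t_0)$ is a compact perturbation of the identity.

If $\Psi'(0,t_0)(z,t)=(y,c)$, then $A[G,qf/u,\psi u^q](uz,t)=(uy,c)$. So, by (\ref{A}),
\[
|uz|_p+|t|\le C(|y|_\infty+|c|).
\]
Moreover $u(z-y)=G(qfz+t\psi u^q)$, and Lemma \ref{Lc} gives
\[
|z-y|_\infty\le\tfrac12(|z|_\infty+|t|)+C|u(z-y)|_p .
\]
Therefore $\Psi'(0,t_0)$ has a uniformly bounded inverse. The implicit function theorem solves $\Psi(z,t)=(0,\int\psi U_{\lambda,s})$ for $s$ near $s_0$, with uniform bounds on each derivative at $s_0$. By uniqueness in $\cB$ we have $t=\theta(s)$, and the claim follows.

The error $E=b\theta-\e(\tau-s^2)$ is thus $O(\e^{1+\beta})$ and bounded in every $C^k$. By interpolation, $|E''|\le C_{k,\delta}\,\e^{(1+\beta)(1-2/k)}$. We fix $k$ so that the exponent exceeds $1$. Then $(b\theta)''\le-\e$ for large $\ell$.
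\qed

Lemma \ref{L3} gives no information on $u$ outside the tube. The next lemma, which is the key step, determines $u$ in the whole domain.

\begin{lemma}\label{L5}
Let $u$ solve $(P)$ in $D\setminus K$, with $\cH(u)\le0$. Then there is $s\in[-2\delta,2\delta]$ such that either $\theta(s)>0$, or $\theta(s)=0$ and $u=u_s$.
\end{lemma}

\proof The derivative of $s\mapsto\int\psi U_{\lambda,s}$ is bounded below by a positive constant on $[-2\delta,2\delta]$. By Lemma \ref{L3}, we can therefore choose $s$ in this interval so that $\phi=u-u_s$ satisfies $\int\psi\phi=0$. Define
\[
W=q\int_0^1(u_s+t\phi)^{q-1}dt\ \mbox{ in }T^{\ell+1},\qquad W=qu_s^{q-1}\ \mbox{ elsewhere},
\]
and $\mu=u^q-u_s^q-W\phi$. Then $\mu=0$ in $T^{\ell+1}$, and $\mu\ge0$ everywhere by convexity. By (\ref{us}),
\begin{equation}\label{phi}
(-\Delta+1-W)\phi=\mu-\theta(s)\psi u_s^q\quad\mbox{ in }D\setminus K .
\end{equation}

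By Lemmas \ref{L2} and \ref{L3}, $0\le W\le C$ and $|W-W_0|_{p/(p-2)}=o(1)$. We apply (\ref{mv}) to $u$ at the points of $T^{\ell+1}$, and to $u_s$. Since $U$ decays, we find a constant $R$ such that ${\rm supp}\,\psi\subset T^R$ and
\begin{equation}\label{small}
W\le\tfrac12\quad\mbox{ in }D\setminus T^R .
\end{equation}

By (\ref{A}) we can define $(Z,t)$ and $(\hat Z,\hat t)$ through
\[
A[G,W,\psi](Z,t)=A[\hG,W,\psi](\hat Z,\hat t)=\Big(0,\int\psi Z_0\Big).
\]
Both pairs equal $(Z_0,0)+o(1)$ in $L^p\times\R$, and $|Z-\hat Z|_p\le C\|G-\hG\|_{L^{p'}\to L^p}$. We claim that
\begin{equation}\label{pos}
Z>0\quad\mbox{ in }D\setminus\overline{T^{\ell+1}} .
\end{equation}

Let $\vi(x')>0$ be the first Dirichlet eigenfunction of the cross-section, with eigenvalue $\mu_1$. We have $(-\Delta+V-W)\hat Z=\hat t\psi$ in $D$, with bounded coefficients. By elliptic estimates, $\hat Z=Z_0+o(1)$ in $C^1$ on the section $x_1=R$ of $T$. Hopf's lemma for $Z_0$ then gives $\hat Z\ge c\vi$ on this section, with $c>0$.

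By (\ref{small}) and the weak maximum principle, $\hat Z\ge0$ in $D\setminus T^R$. In $T^{\ell+2}\setminus T^R$ we can therefore compare $\hat Z$ with the subsolution
\[
c\,\vi(x')\,\frac{\sinh k(\ell+2-x_1)}{\sinh k(\ell+2-R)},\qquad k^2=\mu_1+\lambda_0+1 .
\]
It follows that $\hat Z\ge c_\ell\,\vi$ on the section $x_1=\ell+1$, where $c_\ell>0$ does not depend on $h$.

In $T^{\ell+2}\setminus T^\ell$ there are no holes and $V=1$, so $Z$ and $\hat Z$ solve the same equation there. Hence $|Z-\hat Z|\le C\|G-\hG\|_{L^{p'}\to L^p}\,\vi$ on the section $x_1=\ell+1$. By Lemma \ref{L1}, $Z>0$ on this section when $h$ is small. The set $D\setminus\overline{T^{\ell+1}}$ is connected, so (\ref{small}) and the maximum principle give (\ref{pos}).

We now test (\ref{phi}) with $Z$. Since $(-\Delta+1-W)Z=t\psi$ and $\int\psi\phi=0$, we get
\[
\theta(s)\int\psi u_s^qZ=\int\mu Z\ge0 .
\]
The integral on the left equals $\int\psi U^qZ_0+o(1)>0$, so $\theta(s)\ge0$. If $\theta(s)=0$, then $\mu=0$ by (\ref{pos}). In that case $A[G,W,\psi](\phi,0)=0$, and hence $\phi=0$.
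\qed

\section{Proof of the main result}

Choose a countable family $(a_j)_{j\in J'}$ in $(1,+\infty)$, with $J'\cap J=\emptyset$, whose set of cluster points is $S$. We identify $J\cup J'$ with $\{1,2,\ldots\}$. The set of cluster points of the whole sequence $(a_j)$ is again $S$.

By Proposition \ref{Cyl}, for each $j$ there are $\rho_j\ge\max\{j,\rho_0\}$ and $\lambda_{0,j}>1$ such that $\cL(U_{\lambda_{0,j}})=a_j$ in $\cC_{\rho_j}$ and $|\lambda_{0,j}^\kappa-a_j|<1/j$. For these data we fix $\delta_j$, $\ell_j\ge j$ and $h_j$ so that the results of Section 3 hold. We also require, for all $(\lambda,\tau)\in\Pi_j$ and all admissible domains, that
\begin{equation}\label{j}
|\lambda^\kappa-a_j|\le\frac1j,\qquad\sup_{T_j^{\ell_j+4}}\e_j\Big|\frac{x_1^3}3-\sigma x_1\Big|\le\frac1j,\qquad\|G-\hG\|_{L^{p'}\to L^p}\le\frac1j .
\end{equation}

Let $s^*$ be the unique maximum point of $b\theta$ in $[-2\delta_j,2\delta_j]$, and set
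\[
\Phi_j=\big(\cL(u_{s^*})-a_j,\ b(s^*)\theta(s^*)\big).
\]
By (\ref{exp}) and Proposition \ref{Cyl}$(c)$, we may assume that $\ell_j$ has been taken so large that
\begin{equation}\label{sign}
\begin{array}{l}
\mbox{the first component of $\Phi_j$ has the sign $\pm$ when $\lambda=\lambda_{0,j}\pm\delta_j$,}\\
\mbox{the second component of $\Phi_j$ has the sign $\pm$ when $\tau=\pm\delta_j^2$.}
\end{array}
\end{equation}

We translate the tube $T_j$, with its holes and its potential, by a vector $y_j=(-\ell_j,y_j')$, and keep the same notation for the translated objects. We choose $y_j'$ so that $T_j$ is at distance at least $10j$ from the previous tubes. Let $D_*$ be the union of the half-space $\{x_1>6\}$ and of all the tubes. We round the edges at the junctions, within distance $1$, with a fixed smooth monotone profile. Then $D_*$ is smooth and $\nu_1\le0$ on $\partial D_*$.

For $j\in J'$ we fix $(\lambda_j,\tau_j)=(\lambda_{0,j},-\delta_j^2)$. The remaining parameters $\pi=(\lambda_j,\tau_j)_{j\in J}$ range in the compact convex set $\prod_{j\in J}\Pi_j$, with the product topology. The set
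\[
\Omega_\pi=D_*\setminus\bigcup_{j\ge1}K_j
\]
is a smooth domain, and all its holes lie in $\{x_1<0\}$. For every $j$, the domain $\Omega_\pi\cup K_j$ is a translate of an admissible domain for the $j$-th tube. Thus $\Phi_j$ is a function of $\pi$.

\begin{lemma}\label{L6}
There exists $\pi$ such that $\Phi_j(\pi)=0$ for all $j\in J$.
\end{lemma}

\proof Let $\pi^n\to\pi$. Every compact subset of $\Omega_\pi$ eventually lies in $\Omega_{\pi^n}$. Moreover, weak limits of functions in $H^1_0(\Omega_{\pi^n})$ vanish a.e. outside the smooth domain $\Omega_\pi$, so they belong to $H^1_0(\Omega_\pi)$. Hence $G_{\Omega_{\pi^n}}g\to G_{\Omega_\pi}g$ in $H^1$ for every $g\in L^{p'}$.

By (\ref{Lip}), for each tube the pair $(u_s,\theta(s))$ is then continuous in $(\pi,s)$. Since $s^*$ is unique, $\Phi_j$ is continuous.

Consider the map that replaces each $(\lambda_j,\tau_j)$, $j\in J$, by the point of $\Pi_j$ nearest to $(\lambda_j,\tau_j)-\Phi_j(\pi)$. By the Schauder-Tychonoff theorem it has a fixed point. By (\ref{sign}), no component of the fixed point lies on $\partial\Pi_j$. Therefore all the $\Phi_j$, $j\in J$, vanish there.
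\qed

From now on $\Omega=\Omega_\pi$, with $\pi$ given by Lemma \ref{L6}.

\begin{lemma}\label{L7}
Let $u_n\ge0$ be bounded in $H^1_0(\Omega)$, with $I'(u_n)\to0$. If $|z_n|\to+\infty$ and $u_n(\cdot+z_n)\rightharpoonup v\ne0$, then $\cL(v)\in S$.
\end{lemma}

\proof We pass to subsequences when needed. The domains $D_*-z_n$ converge locally smoothly to a smooth open set $D_\infty$.

Suppose first that $z_n$ stays at bounded distance from $T_{j_n}\cap\{x_1<6\}$ for some $j_n$. Then $j_n\to+\infty$, and the distance from the other tubes diverges. Let $\hG_n$ be the resolvent of $\Omega\cup K_{j_n}$ with the potential $V_{j_n}$. By (\ref{j}), $\hat u_n=\hG_n(u_n^q)$ satisfies $|\hat u_n-u_n|_p\to0$. Moreover $\int(|\D\hat u_n|^2+V_{j_n}\hat u_n^2)$ is bounded.

Near $z_n$, the potential differs by at most $1/j_n$ from $\min\{\lambda_{j_n},1+(-x_1)^+\}$. Its translates cannot diverge, because $v\ne0$. So they converge locally uniformly to a nonincreasing Lipschitz function $V_\infty(x_1)$, and
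\[
-\Delta v+V_\infty v=v^q\ \mbox{ in }D_\infty,\qquad v\in H^1_0(D_\infty),\qquad\int V_\infty v^2<+\infty .
\]
If instead the distance of $z_n$ from all the sets $T_j\cap\{x_1<6\}$ diverges, the same conclusion holds with $V_\infty=1$.

Near a tube, the normal to $\partial D_*$ is a nonnegative combination of $-e_1$ and of the radial direction of the tube. Since $\rho_j\to+\infty$, there is a unit vector $e'\perp e_1$ such that $e=e_1-e'$ satisfies $\nu\cdot e<0$ on $\partial D_\infty$. We integrate (\ref{Po}), using cut-off functions and $P_e\in L^1$, and get
\[
0\ge\int_{\partial D_\infty}|\D v|^2\,\nu\cdot e=-\int V_\infty'v^2\ge0 .
\]
By the strong maximum principle and Hopf's lemma, $D_\infty=\R^N$ and $V_\infty$ is constant. This constant is $1$ or $\lim\lambda_{j_n}$. By uniqueness in $\R^N$, $\cL(v)=V_\infty^\kappa$. By (\ref{j}), this number is $1$ or $\lim a_{j_n}$, so it belongs to $S$.
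\qed

\noindent\underline{\sf Proof of Theorem \ref{T2}}\hspace{2mm}
$(a)$ Let $j\in J$. By Lemmas \ref{L4} and \ref{L6}, the function $\theta$ of the $j$-th tube vanishes at $s^*$ and is negative elsewhere. So $u_j:=u_{s^*}$ solves $(P)$, and $\cL(u_j)=a_j$. These solutions are distinct, because more than half of $\int u_j^p$ lies in $T_j$.

Conversely, let $u$ be any solution of $(P)$, and call $\cH_j(u)$ its flux in the $j$-th tube. Let $\eta(x_1)$ be smooth and nondecreasing, equal to $0$ for $x_1\le1$ and to $1$ for $x_1\ge2$. By (\ref{Po}), the flux of $P_{e_1}$ through $T_j\cap\{x_1=t\}$ equals $\cH_j(u)$ for all $t\in[1,2]$. Moreover $P_{e_1}\in L^1(\Omega)$, and $\nu_1\le0$ on $\partial\Omega\cap\{x_1>0\}$. Hence
\[
\sum_j\cH_j(u)=\int_\Omega\eta'\,P_{e_1}\cdot e_1=\frac12\int_{\partial\Omega}\eta\,|\D u|^2\nu_1\le0 ,
\]
where the series converges absolutely. So $\cH_j(u)\le0$ for some $j$. By Lemma \ref{L3}, $j\notin J'$. By Lemma \ref{L5} and the sign of $\theta$, we conclude that $u=u_j$.

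$(b)$ Let $(u_n)$ realize $c\in\Sigma_\infty(\Omega)$. We use the profile decomposition of bounded sequences in $H^1(\R^N)$ (see \cite{HK}). Along a subsequence, it gives $c=\sum_k\cL(v^k)$, where the $v^k$ are nonzero weak limits of translates $u_n(\cdot+z_n^k)$. Since $u_n\rightharpoonup0$, we have $|z_n^k|\to+\infty$. By Lemma \ref{L7}, every term of the sum belongs to $S\subseteq[1,+\infty)$. So there are finitely many terms, and $c\in S$.

Conversely, let $c\in S$, and choose $j_n\to+\infty$ with $a_{j_n}\to c$. Put
\[
\lambda=c^{1/\kappa},\qquad w_n=\omega_\lambda(\cdot-y_{j_n}),\qquad u_n=G_\Omega(w_n^q)\ge0 .
\]
The tubes $T_{j_n}$ contain balls about $y_{j_n}$, with diverging radii, on which $V_{j_n}\to\lambda$ uniformly. Hence $|\hG_n(w_n^q)-w_n|_p\to0$ and, by (\ref{j}), $|u_n-w_n|_p\to0$. It follows that $u_n\rightharpoonup0$, $\cL(u_n)\to c$ and
\[
\|I'(u_n)\|=\|G_\Omega(w_n^q-u_n^q)\|\to0 .
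\]
Thus $c\in\Sigma_\infty(\Omega)$.
\qed

{\small
\begin{thebibliography}{99}

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997).

\bibitem{BC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, {\em Arch. Rational Mech. Anal.} 99 (1987).

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Inequalities for second-order elliptic equations with applications to unbounded domains I, {\em Duke Math. J.} 81 (1996).

\bibitem{BN} H. Berestycki, L. Nirenberg, Some qualitative properties of solutions of semilinear elliptic equations in cylindrical domains, in {\em Analysis, et cetera}, Academic Press, 1990.

\bibitem{CMP} G. Cerami, R. Molle, D. Passaseo, Positive solutions of semilinear elliptic problems in unbounded domains with unbounded boundary, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).

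\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, in {\em Coll\`ege de France Seminar}, vol. II, Pitman, 1982.

\bibitem{DQ} W. Dai, G. Qin, Liouville type theorems for elliptic equations with Dirichlet conditions in exterior domains, arXiv:1901.00412.

\bibitem{D1} E.N. Dancer, Uniqueness and generic non-degeneracy on strips, {\em Adv. Nonlinear Stud.} 2 (2002).

\bibitem{D2} E.N. Dancer, Real analyticity and non-degeneracy, {\em Math. Ann.} 325 (2003).

\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs, arXiv:2301.08001.

\bibitem{E} M.J. Esteban, Nonlinear elliptic problems in strip-like domains: symmetry of positive vortex rings, {\em Nonlinear Anal.} 7 (1983).

\bibitem{EL} M.J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, {\em Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982).

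\bibitem{FNSS} S. Fu\v c\'\i k, J. Ne\v cas, J. Sou\v cek, V. Sou\v cek, {\em Spectral Analysis of Nonlinear Operators}, Lecture Notes in Math. 346, Springer, 1973.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, {\em Adv. Math. Suppl. Stud.} 7A (1981).

\bibitem{GS1} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, {\em Comm. Pure Appl. Math.} 34 (1981).

\bibitem{GS2} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, {\em Comm. Partial Differential Equations} 6 (1981).

\bibitem{HSS} R. Hempel, L. Seco, B. Simon, The essential spectrum of Neumann Laplacians on some bounded singular domains, {\em J. Funct. Anal.} 102 (1991).

\bibitem{HK} T. Hmidi, S. Keraani, Blowup theory for the critical nonlinear Schr\"odinger equations revisited, {\em Int. Math. Res. Not.} (2005).

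\bibitem{KP} A. Khrabustovskyi, O. Post, Operator estimates for the crushed ice problem, {\em Asymptot. Anal.} 110 (2018).

\bibitem{K} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, {\em Arch. Rational Mech. Anal.} 105 (1989).

\bibitem{Lo} S. \L ojasiewicz, {\em Ensembles semi-analytiques}, I.H.E.S. notes, 1965.

\bibitem{M1} R. Molle, Semilinear elliptic problems in unbounded domains with unbounded boundary, arXiv:1310.7391.

\bibitem{M2} R. Molle, Positive solutions for a nonlinear elliptic problem with strong lack of compactness, arXiv, October 2013.

\bibitem{RZ} W. Reichel, H. Zou, Non-existence results for semilinear cooperative elliptic systems via moving spheres, {\em J. Differential Equations} 161 (2000).

\end{thebibliography}}

\end{document}
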